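\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}
\newcommand\R{\mathbb R}
\newcommand\bN{\mathbf N}
\newcommand\ex{\mathbf e}
\newcommand\ISE{\mathcal J}
\newcommand\cE{\mathcal E}
\newcommand\cL{\mathcal L}
\newcommand\fp{\operatorname{fp}}
\newcommand\eps{\varepsilon}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\title{The center of mass of the ISE, the Wiener index\\ and the first Painlev\'e equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the law of the center of mass $S$ of the integrated superBrownian excursion (ISE) as a series over the poles of the tritronqu\'ee solution of Painlev\'e~I. We find the tail of $S$ to all orders, and the exact tail asymptotics of the limit law of the Wiener index of simple trees; the latter solves a problem of Fill and Janson. We also determine the joint law of $S$ and the left endpoint $L$ of the ISE. The moments of $S-L$, the limiting mean distance to the root in random quadrangulations, are explicit multiples of the perturbation coefficients of the cubic oscillator.

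\medskip
\textit{A.M.S. Classification.} 60J85 (primary), 60F10, 34M55, 05C05 (secondary).
\end{abstract}

\section{Introduction}

Aldous' ISE \cite{AldousISE} is the random probability measure $\ISE$ on $\R^d$ obtained by running Brownian motion along the continuum random tree (CRT). Its center of mass is $S=\int x\,\ISE(dx)$. We take $d=1$ unless we say otherwise, and write $L$ for the left endpoint of the support of $\ISE$.

Let $\ex$ be the normalized Brownian excursion, and set
\[
\xi=2\int_0^1\ex(t)\,dt,\qquad
\eta=4\iint_{s<t}\min_{[s,t]}\ex\,ds\,dt,\qquad \zeta=\xi-\eta .
\]
Then $\zeta$ is the scaling limit of the Wiener index of a random simple tree \cite{JWiener}. Janson and Chassaing \cite{JC} proved that
\begin{equation}\label{mix}
S\overset{law}{=}\sqrt\eta\,N ,
\end{equation}
with $N$ an independent standard Gaussian vector in $\R^d$. They deduced a recursion for the moments of $S$, and the bounds
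\[
\P(\eta>x)=O\bigl(xe^{-5x^2/2}\bigr),\qquad
\P(S>x)=O\bigl(x^{2/3}e^{-\frac34 10^{1/3}x^{4/3}}\bigr),
\]
which they showed to be sharp on the logarithmic scale. They left open the logarithmic rate for $\zeta$, and the joint law of $(S,L)$. The interest of the latter is that $S-L$ is, up to a constant, the limit of the mean distance to the root in a random quadrangulation \cite{CS,JC}.

Fill and Janson \cite{FJ} later proved that $-\ln\P(\zeta>x)\sim cx^2$ for some $c\in[15/4,15]$, and asked for the value of $c$. The recursion of \cite{JC} is that of the formal solution of Painlev\'e~I, whose coefficient asymptotics are known \cite{JK,Kapaev,BOGRW,GIKM}; this gives the constant in the moment asymptotics of \cite{JC}. As far as we know, explicit formulas for the law and exact tails are available only for $\xi$, through the Airy function \cite{JArea,JL}.

In this paper we give the laws of $\eta$ and $S$ in closed form (Theorem~\ref{Tlaw}), and we determine the left tail of $\eta$ (Theorem~\ref{Tleft}). We prove that
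\begin{gather*}
\P(S>x)\sim\frac{\sqrt{10}}{2\pi}\,e^{-\frac34 10^{1/3}x^{4/3}},\qquad
\P(\eta>x)\sim\frac{\sqrt{15}}{\pi}\,e^{-5x^2/2},\\
\P(\zeta>x)\sim\frac{900\sqrt{30}}{\pi}\,x^2e^{-15x^2},
\end{gather*}
with corresponding results for the densities, and with complete expansions for $S$ and $\eta$ (Theorems~\ref{Ttail} and~\ref{Twiener}). Finally, we determine the joint law of $(S,L)$ and all moments of $S-L$ (Theorems~\ref{Tjoint} and~\ref{Tmom}).

\section{The ISE and the Brownian snake}

The CRT is the tree coded by $2\ex$, with its mass measure and its length measure $dv$. If $m(v)$ is the mass above the point $v$, then
\begin{equation}\label{length}
\xi=\int m\,dv,\qquad \eta=\int m^2\,dv,\qquad \zeta=\int m(1-m)\,dv .
\end{equation}
Given $\ex$, the head $\widehat W$ of the Brownian snake is a centered Gaussian process with independent coordinates, each of covariance $2\min_{[s,t]}\ex$. The ISE is the occupation measure of $\widehat W$.

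We write $M_X(z)=\E e^{zX}$, and $f_X$ for the density of $X$. Convolutions are on $[0,\infty)$, a hat on a function of $s$ denotes its Laplace transform, and $C$ denotes various constants. We use the following known results.

\smallskip
(a) \cite[Theorem 3.3]{JWiener}. With $\nu=(3k+5l-1)/2$,
\begin{equation}\label{joint}
\E\xi^k\eta^l=\frac{k!\,l!\,\sqrt\pi}{2^{(5k+7l-4)/2}\,\Gamma(\nu)}\,a_{kl}.
\end{equation}
Here $a_{00}=-1/2$, terms with a negative index vanish, and for $(k,l)\ne(0,0)$,
\begin{equation}\label{rec}
a_{kl}=2(2\nu-3)a_{k-1,l}+2(2\nu-3)(2\nu-5)a_{k,l-1}
+\sum_{0<(i,j)<(k,l)}a_{ij}a_{k-i,l-j}.
\end{equation}

(b) \cite{JC,JArea}. As $t\to\infty$, $M_\xi(t)\sim2t^2e^{t^2/6}$. Since $0<\eta<\xi$, the functions $M_\xi,M_\eta,M_\zeta$ are entire and $O(e^{|z|^2})$.

\smallskip
(c) The ratio $a_{0k}/(50^{k-1}(k-1)!^2)$ has an asymptotic expansion in powers of $1/k$, and equals $\beta+O(k^{-3})$ with $\beta=5\sqrt{15}/(2\pi^2)$. The error term is from \cite{JC}. The rest is the expansion of the Painlev\'e~I coefficients $u_{k,0}=-2\cdot96^{-k}a_{0k}$ in \cite{GIKM}; see also \cite{JK,Kapaev}. This form of the constant was recorded by Kotesovec \cite{OEIS}.

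\smallskip
(d) \cite[Theorem 2]{AldousRec}. Cut the CRT at the branch point of three independent mass-distributed points. The three masses are Dirichlet$(\frac12,\frac12,\frac12)$. The three branches, rooted at the cut and rescaled, are independent CRTs, independent of the masses.

\smallskip
(e) \cite{Dynkin}, \cite[Ch.~IV--VI]{LeGall}, in our normalization. Let
\[
\bN[\,\cdot\,]=\int_0^\infty\E[\,\cdot\,]\,(2\pi\sigma^3)^{-1/2}\,d\sigma .
\]
If $h\ge0$ is bounded and continuous, then
$u(x)=\bN[1-\exp(-\sigma\int h(x+\sigma^{1/4}y)\ISE(dy))]$
satisfies $u''=u^2-2h$. Moreover, $\bN(-\sigma^{1/4}L>x)=6/x^2$.

\smallskip
We shall use \eqref{rec} in the form of an integral equation. Fix real $\alpha_1,\alpha_2$ and complex $z$, and put
\begin{gather*}
\phi(s)=\alpha_1s+\alpha_2s^2,\qquad K(s)=(2\pi s)^{-1/2},\qquad F_0(s)=(2\pi s^3)^{-1/2},\\
F(s)=F_0(s)\E\exp\bigl(z(\alpha_1s^{3/2}\xi+\alpha_2s^{5/2}\eta)\bigr),\qquad H=F-F_0 .
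\end{gather*}

\begin{lem}
For $s>0$, with $\fp$ denoting Hadamard's finite part at $0$,
\begin{gather}
H=K*\bigl(z\phi F+\tfrac12H*H\bigr),\label{volt}\\
z\phi(s)F(s)+\fp\int_0^{s/2}F(r)F(s-r)\,dr=0 .\label{fp}
\end{gather}
\end{lem}

\begin{proof}
By \eqref{joint}, we have the absolutely convergent series
\[
F(s)=\sum_{k,l\ge0}(z\alpha_1)^k(z\alpha_2)^l\,2^{-(5k+7l-3)/2}a_{kl}\,\frac{s^{\nu-1}}{\Gamma(\nu)} .
\]
The functions $s^{\nu-1}/\Gamma(\nu)$ convolve by adding the indices $\nu$, also for $\nu=-1/2$ if finite parts are taken. Hence each of the two equations reduces, coefficient by coefficient, to \eqref{rec}.
\end{proof}

\section{The law of the center of mass}

The equation
\begin{equation}\label{PI}
U''+\tfrac12U^2=\lambda
\end{equation}
becomes the first Painlev\'e equation $y''=6y^2-x$ if $U(\lambda)=-12^{3/5}y(12^{-1/5}\lambda)$. Its solutions are meromorphic of order at most $5/2$ \cite{Shimomura}, and every pole $p$ has principal part $-12(\lambda-p)^{-2}$.

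Let $U$ be Boutroux's \emph{tritronqu\'ee} solution, for which $U=\sqrt{2\lambda}+O(\lambda^{-2})$ in closed subsectors of $|\arg\lambda|<4\pi/5$; see \cite{JK}. Let
\[
\Omega=\{\omega:\ -\omega\text{ is a pole of }U\}.
\]
Costin, Huang and Tanveer \cite{CHT} proved that $0\notin\Omega$ and that $|\arg\omega|\le\pi/5$ for all $\omega\in\Omega$. Finally, let $g$ be the stable density with Laplace transform $\exp(-t^{2/5})$, continued analytically to $\mathbb C\setminus(-\infty,0]$.

\begin{thm}\label{Tlaw}
For $\Re t>0$, $\theta\in\R^d\setminus\{0\}$ and $x>0$,
\begin{align}
\E e^{-t\eta}&=12\sqrt{2\pi}\;t\sum_{\omega\in\Omega}\exp\bigl(-\omega t^{2/5}\bigr),\label{lap}\\
\E e^{i\theta\cdot S}&=6\sqrt{2\pi}\;|\theta|^2\sum_{\omega\in\Omega}\exp\bigl(-2^{-2/5}\omega|\theta|^{4/5}\bigr),\label{char}\\
\P(\eta\le x)&=12\sqrt{2\pi}\sum_{\omega\in\Omega}\omega^{-5/2}g\bigl(\omega^{-5/2}x\bigr).\label{cdf}
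\end{align}
The series converge absolutely, and \eqref{cdf} may be differentiated termwise.
\end{thm}

\begin{proof}
Take $\phi(s)=s^2$ and $z=-1$, so that $|H(s)|\le Cs$. Let $V(\lambda)=\sqrt{2\lambda}-\widehat H(\lambda)$. Then $V''=-\widehat{s^2F}$. Since $\widehat K=(2\lambda)^{-1/2}$, the Laplace transform of \eqref{volt} says that $V$ solves \eqref{PI}.

The difference $w=V-U$ satisfies $w''+qw=0$ with $q=(U+V)/2$. For large real $\lambda$ we have $q>0$, $q'>0$, $w=O(\lambda^{-2})$ and $w'=O(\lambda^{-3})$. So $w'^2+qw^2$ is nonnegative, nondecreasing and tends to $0$. Hence $V=U$.

Let $\Pi$ be the Weierstrass product of genus $2$ with simple zeros at the poles of $U$. Then $U-12(\log\Pi)''$ is entire. Where $|U|\ge1$, \eqref{PI} gives $|U|\le2|\lambda|+2|U''/U|$. As $U$ and $\Pi$ have finite order, the lemma on the logarithmic derivative shows that $U$ and $(\log\Pi)''$ have Nevanlinna proximity functions $O(\log r)$. Our entire function is therefore a polynomial.

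Its second derivative is $U''+72\sum(\lambda+\omega)^{-4}$, which tends to $0$ as $\lambda\to+\infty$ and so vanishes. Thus
\[
\widehat{s^2F}(\lambda)=72\sum_{\omega}(\lambda+\omega)^{-4},\qquad\text{that is,}\qquad
F(s)=12s\sum_\omega e^{-\omega s}.
\]
This is \eqref{lap} for $t=s^{5/2}$. It extends to $\Re t>0$ by analyticity, since there $|\arg(\omega t^{2/5})|\le2\pi/5$. Now \eqref{char} follows from \eqref{mix}.

The same bound on the argument allows us to invert $t^{-1}\E e^{-t\eta}$ and $\E e^{-t\eta}$ term by term along $\Re t=1$. The inverse transform of $\exp(-\omega t^{2/5})$ is $\omega^{-5/2}g(\omega^{-5/2}x)$, for $\omega>0$ by scaling and for $|\arg\omega|\le\pi/5$ by continuation.
\end{proof}

\begin{rem}
Formulas \eqref{lap} and \eqref{cdf} are the analogues of the formulas of Darling, Louchard and Tak\'acs for $\xi$, in which the sums run over the zeros of the Airy function; see \cite{JArea}.
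\end{rem}

\begin{thm}\label{Tleft}
The set $\Omega$ has a smallest real element $\omega_0$. With $\kappa=(2\omega_0/5)^{5/3}$ we have, as $x\to0$,
\[
f_\eta(x)\sim4\sqrt{15}\,\kappa^{3/2}x^{-3}e^{-\frac32\kappa x^{-2/3}},\qquad
\P(\eta\le x)\sim4\sqrt{15\kappa}\;x^{-4/3}e^{-\frac32\kappa x^{-2/3}}.
\]
\end{thm}

Numerically, $\omega_0\approx12^{1/5}\cdot2.3842$ \cite{JK}, so $\kappa\approx2.115$.

\begin{proof}
By Wright's expansion \cite{Wright}, as $x\to0$ with $|\arg x|\le2\pi/3$,
\[
g(x)\sim(2/5)^{5/6}(6\pi/5)^{-1/2}x^{-4/3}\exp\bigl(-\tfrac35(2/(5x))^{2/3}\bigr).
\]
By Cauchy's estimate this may be differentiated for $|\arg x|\le\pi/2$.

Put $\kappa_\omega=(2\omega/5)^{5/3}$. Then $\Re\kappa_\omega\ge|\kappa_\omega|/2$, so $\kappa_*=\min\Re\kappa_\omega$ is attained, and only finitely often. With $v=\frac32x^{-2/3}$, the derivative of \eqref{cdf} gives
\[
\frac{x^3e^{\kappa_*v}}{4\sqrt{15}}f_\eta(x)=\sum_{\Re\kappa_\omega=\kappa_*}\kappa_\omega^{3/2}e^{-iv\Im\kappa_\omega}+o(1).
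\]
The frequencies are distinct and the left side is nonnegative. Hence the modulus of each coefficient is at most the mean value of the sum over $v$, which is $\kappa_*^{3/2}$ or $0$. Thus every $\kappa_\omega$ in the sum has $|\kappa_\omega|\le\kappa_*=\Re\kappa_\omega$. So there is just one term, and it is real. The first formula follows, and the second is its integral.
\end{proof}

\section{Moment generating functions}

We need two estimates: a bound along the diagonals of the complex plane, and the asymptotics of $M_\zeta$ on the real axis.

\begin{prop}\label{Pdiag}
Let $X=\alpha_1\xi+\alpha_2\eta$. If $\arg z=\pm\pi/4$, then $|M_X(z)|\le C\exp(3|z|^{3/4})$.
\end{prop}

\begin{proof}
We may assume that $z=re^{i\pi/4}$ with $r$ large. Put $\lambda=r^{3/4}$, $s_1=r^{-2/3}$ and $H_0=H\mathbf 1_{[0,s_1]}$.

The function $H$ is a series in nonnegative powers of $s$, and the absolute values of its terms at $s_1$ sum to $O(r)$. So $H_0$ has supremum and total variation $O(r)$. For $\Re\mu\ge\lambda$ this gives
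\[
|\widehat H_0(\mu)|\le Cr/|\mu|\le Cr^{-1/8}\lambda|\mu|^{-1/2}.
\]
Also $\cos(\frac\pi4+\frac\theta2)\ge\frac12\cos\theta$ for $|\theta|<\frac\pi2$. Therefore $m(\mu)=\sqrt{2\mu}-\widehat H_0(\mu)$ satisfies
\begin{equation}\label{symbol}
|m(\mu)|\ge|\mu|^{1/2},\qquad \Re\bigl(e^{i\pi/4}m(\mu)\bigr)\ge\tfrac12\lambda|\mu|^{-1/2}.
\end{equation}

Let $\|u\|_T^2=\int_0^Te^{-2\lambda s}|u|^2ds$. We claim that for $T\le1$ and $u,R\in L^2[0,T]$,
\begin{equation}\label{lin}
u=K*(z\phi u+H_0*u+R)\text{ on }[0,T]\quad\Longrightarrow\quad\|u\|_T\le Cr\|R\|_T .
\end{equation}
To see this, let $V=(z\phi u+R)\mathbf 1_{[0,T]}$. Extend $u$ to $[0,\infty)$ as the solution of $u=K*(H_0*u+V)$, so that $\widehat u=\widehat V/m$. Put $A=\|u\|_\infty$, the weighted $L^2$ norm on $[0,\infty)$.

With $\mu=\lambda+iy$, Plancherel's formula gives
$\frac1{2\pi}\int m|\widehat u|^2dy=\int_0^Te^{-2\lambda s}V\bar u\,ds$.
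Multiply by $e^{i\pi/4}$ and take real parts. The term containing $\phi$ drops out, because $e^{i\pi/4}z\phi$ is purely imaginary. By \eqref{symbol},
\[
\frac1{2\pi}\int|\mu|^{-1/2}|\widehat u|^2dy\le\frac2\lambda\|R\|_TA,\qquad
\frac1{2\pi}\int|\mu||\widehat u|^2dy\le\|V\|_T^2\le C_1r^2A^2+2\|R\|_T^2 .
\]
Now use $1\le(\rho/|\mu|)^{1/2}+|\mu|/\rho$ with $\rho=2C_1r^2$. We get $A^2\le Cr\|R\|_TA+\frac12A^2+\|R\|_T^2$, which proves \eqref{lin}.

Next let $Q=H-H_0$ and
\[
Z=K*\bigl(z\phi(F_0+H_0)+\tfrac12H_0*H_0\bigr)-H_0 .
\]
By \eqref{volt}, $Z$ vanishes on $[0,s_1]$. It is $O(r^2)$ on $[0,1]$, so $\|Z\|_1\le Cr^2\exp(-r^{1/12})$. Again by \eqref{volt}, $u=Q-Z$ satisfies the equation in \eqref{lin} with $R=z\phi Z+H_0*Z+\frac12Q*Q$. Since $\|Q*Q\|_T\le\|Q\|_T^2$ for $T\le1$,
\[
\|Q\|_T\le Cr^4\exp(-r^{1/12})+Cr\|Q\|_T^2 .
\]
The left side is continuous in $T$ and vanishes at $T=0$. Hence $\|Q\|_1\le1$ for large $r$, and $\int_0^1|H|^2\le Ce^{2\lambda}$.

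Finally, \eqref{volt} now gives $|H|\le Cr\,K*|H|+Ce^{2\lambda}$ on $[0,1]$. Iterating once and using $K*K=1/2$, we find $|H(1)|\le Ce^{3\lambda}$. Since $M_X(z)=1+\sqrt{2\pi}H(1)$, the proof is complete.
\end{proof}

For the rest of this section, $\phi(s)=s(1-s)$ and $z=t>0$. Put
\[
\tau=ts^{3/2},\qquad G(s)=\tfrac12\int_0^s\phi^2,\qquad
\Phi(s)=2\tau^2F_0(s)(1-s)^{-1/2}e^{t^2G(s)} .
\]

\begin{lem}\label{Lwkb}
For each $\eps>0$ there is $R$ such that, for all large $t$, $|\ln(F(s)/\Phi(s))|\le2\eps$ whenever $s\le1/2$ and $\tau\ge R$.
\end{lem}

\begin{proof}
We use a comparison principle for the linear operator
\[
\cL\Psi(s)=t\phi(s)\Psi(s)+\fp\int_0^{s/2}F(r)\Psi(s-r)\,dr .
\]
By \eqref{fp}, $\cL F=0$. Let $\Psi_B=\Phi e^{-B/\tau^2}=e^\psi$, and suppose that $s\le1/2$ and $\tau^2\ge\max(|B|,C)$. All constants below are independent of $B$.

Write $\lambda=\psi'(s)$. Then
\begin{equation}\label{psi}
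\lambda=\tfrac12t^2\phi^2+\frac{\phi'+2}{2\phi}+\frac{3B}{t^2s^4},\qquad
\psi''=t^2\phi\phi'+O(s^{-2}),\qquad \psi'''=O(t^2).
\end{equation}
On $[s/2,s]$ we have $\frac12\phi^2\ge9s^2/128$, and hence $\psi'\ge t^2s^2/15$. For $r\le s/2$, Taylor's formula therefore gives
\[
\frac{\Psi_B(s-r)}{\Psi_B(s)}=e^{-\lambda r}\bigl(1+\tfrac12\psi''(s)r^2\bigr)
+O\bigl((t^2r^3+t^4s^2r^4)e^{-t^2s^2r/15}\bigr).
\]
By (b), $0<\eta<\xi$ and $\E\xi=\sqrt{\pi/2}$,
\[
F(r)=F_0(r)+t/2+O\bigl((tr+t^2r^{3/2})e^{t^2r^3/5}\bigr),
\]
and here $t^2r^3/5\le t^2s^2r/20$.

Multiply the last two displays and integrate. In the error terms $r$ is effectively of order $(ts)^{-2}$, and each contributes $O(t^{-3}s^{-5})$. So does the extension of the main terms to $r>s/2$. Hence, using \eqref{psi} in the second step,
\begin{align*}
\frac{\cL\Psi_B}{\Psi_B}
&=t\phi-\sqrt{2\lambda}+\frac{\psi''}{2(2\lambda)^{3/2}}+\frac t{2\lambda}+O(t^{-3}s^{-5})\\
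&=-\frac{3B}{t^3s^4\phi}+O(t^{-3}s^{-5}).
\end{align*}
Thus we can fix $B>0$ such that $\cL\Psi_B<0<\cL\Psi_{-B}$ for all $s\le1/2$ with $\tau$ large enough.

Define $s_0$ by $ts_0^{3/2}=R$. As $t\to\infty$ with $R$ fixed,
$F/\Phi-M_\xi(\tau)/(2\tau^2e^{\tau^2/6})\to0$ uniformly on $[s_0/2,s_0]$. By (b), if $R$ is large and then $t$ is large, we have on this interval
\begin{equation}\label{sandwich}
e^{-\eps}\Psi_{-B}<F<e^\eps\Psi_B .
\end{equation}
Suppose that $\Delta=e^\eps\Psi_B-F$ has a first zero $s\in(s_0,1/2]$. Then $\cL\Delta(s)=\int_0^{s/2}F(r)\Delta(s-r)\,dr\ge0$, contradicting $\cL\Delta=e^\eps\cL\Psi_B<0$. The lower bound persists for the same reason. So \eqref{sandwich} holds up to $s=1/2$, and it remains to take $R^2\ge B/\eps$.
\end{proof}

\begin{thm}\label{Tmgf}
As $t\to\infty$, $\E e^{t\zeta}\sim\sqrt{2/\pi}\;t^3e^{t^2/60}$.
\end{thm}

\begin{proof}
The centroid of the CRT is the a.s.\ unique branch point whose three branches have masses $x_1,x_2,x_3<1/2$. Given the tree, three random points have the centroid as their branch point with probability $6x_1x_2x_3$. Dividing by this factor in (d), we see (as in \cite{AldousRec}) that the masses have density $(12\pi)^{-1}(x_1x_2x_3)^{-3/2}$, and that the rescaled branches are independent CRTs.

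By \eqref{length}, $\zeta$ does not depend on the root, so it equals $\sum_i(x_i^{3/2}\xi_i-x_i^{5/2}\eta_i)$, where $\xi_i,\eta_i$ belong to the $i$th rescaled branch. By symmetry,
\begin{equation}\label{centroid}
M_\zeta(t)=\frac{\sqrt{2\pi}}2\iint F(\tfrac12-u)F(\tfrac12-v)F(u+v)\,du\,dv ,
\end{equation}
over those $u,v>0$ for which $u+v$ is the smallest of the three arguments. There $u+v\le1/3$ and $u,v\le1/4$.

By Lemma~\ref{Lwkb}, $F\le C(1+\tau^2)F_0e^{t^2G}$ on $(0,1/2]$. As $G$ is strictly convex on $[0,1/2]$ and $G(0)=0$,
\[
2G(\tfrac12)-G(\tfrac12-u)-G(\tfrac12-v)-G(u+v)\ge\bigl(2G(\tfrac12)-3G(\tfrac13)\bigr)(u+v),
\]
and the constant on the right is positive. We may thus rescale $u,v$ by $t^{-2}$ in \eqref{centroid} and use dominated convergence. Since $G(\frac12)=\frac1{120}$ and $G'(\frac12)=\frac1{32}$,
\[
M_\zeta(t)\sim\frac{\sqrt{2\pi}}2\,\Phi(\tfrac12)^2\int_0^\infty xF_0(x)e^{-t^2x/32}dx
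=\frac{\sqrt{2\pi}}2\cdot\frac{t^4e^{t^2/60}}{2\pi}\cdot\frac4t .\qedhere
\]
\end{proof}

\section{Tail estimates}

The Brownian areas were treated by the saddle point method in \cite{JL}. The next lemma shows that, given Proposition~\ref{Pdiag}, this method needs asymptotics only on the real axis.

\begin{lem}\label{Ltaub}
Let $X$ be $\eta$ or $\zeta$. Then $X$ has a real analytic density on $(0,\infty)$. Suppose that $M_X(t)=e^{vt^2/2}(A(t)+o(t^q))$ as $t\to+\infty$, where $v>0$ and $A$ is a finite real linear combination of powers of $t$. Then, with $t=x/v\to\infty$,
\[
f_X(x)=\frac{e^{-x^2/(2v)}}{2\pi}\Bigl(\int_{-t}^tA(t+iy)e^{-vy^2/2}dy+o(x^q)\Bigr).
\]
\end{lem}

\begin{proof}
Write $M=M_X$. It has order at most $2$, so the Phragm\'en--Lindel\"of theorem applies in sectors of opening $\pi/4$. By Proposition~\ref{Pdiag}, for each $\delta>0$ the function $M(z)e^{-\delta z}$ is bounded on the edges of the sectors $\pi/4\le\pm\arg z\le\pi/2$, and therefore inside them.

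For $h\in C_c^\infty(0,\infty)$ we have $\E h(X)=\frac1{2\pi i}\int_{i\R}\widehat h(z)M(z)\,dz$. By the bound just proved, we may move the contour to the union $\Gamma$ of the rays $\arg z=\pm\pi/4$. Hence
\begin{equation}\label{inv}
f_X(x)=\frac1{2\pi i}\int_\Gamma M(z)e^{-zx}dz ,
\end{equation}
and this is analytic for $|\arg x|<\pi/4$.

Let $Y(z)=z^{-q}(M(z)e^{-vz^2/2}-A(z))$. On the diagonal $|e^{-vz^2/2}|=1$, so $Y(z)e^{iz}$ is bounded on the boundary of $\{|z|\ge1,\ 0\le\arg z\le\pi/4\}$, and hence inside. By conjugation, $|Y(t+iy)|\le Ce^{|y|}$ for $t\ge1$ and $|y|\le t$. As $Y\to0$ along the real axis, Vitali's theorem gives $Y(t+iy)\to0$ for each fixed $y$.

In \eqref{inv}, replace the part of $\Gamma$ with $\Re z\le t$ by the segment from $t-it$ to $t+it$. The remaining rays contribute $\exp(-x^2/v+O(x))$. On the segment, $vz^2/2-zx=-x^2/(2v)-vy^2/2$, and the result follows by dominated convergence.
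\end{proof}

\begin{thm}\label{Ttail}
As $x\to\infty$,
\begin{align}
f_\eta(x)&=\frac{5\sqrt{15}}\pi\,xe^{-5x^2/2}\Bigl(1-\frac1{50x^2}+\cdots\Bigr),\label{feta}\\
\P(\eta>x)&=\frac{\sqrt{15}}\pi\,e^{-5x^2/2}\Bigl(1-\frac1{50x^2}+\cdots\Bigr).\notag
\end{align}
In every dimension $d$, with $v=(|x|^2/10)^{1/3}\to\infty$,
\[
f_S(x)=\frac{10\,v^{1-d/2}}{(2\pi)^{(d+1)/2}}\,e^{-15v^2/2}
\Bigl(1+\Bigl(\frac{(d-2)(d-4)}{120}-\frac7{225}\Bigr)v^{-2}+\cdots\Bigr).
\]
For $d=1$, with $y=\frac3410^{1/3}x^{4/3}$,
\[
\P(S>x)=\frac{\sqrt{10}}{2\pi}\,e^{-y}\Bigl(1-\frac{11}{240y}+\cdots\Bigr).
\]
The dots stand for complete asymptotic expansions in powers of $x^{-2}$, $v^{-2}$ and $y^{-1}$, respectively.
\end{thm}

\begin{proof}
Let $m_j(k)=\int_1^\infty x^{k+1-2j}e^{-5x^2/2}dx$. By \eqref{joint}, (c) and Stirling's series, $\E\eta^k/m_0(k)$ has an expansion in powers of $1/k$, beginning with $2\pi\beta(1-\frac1{10k})$. The ratio $m_j(k)/m_0(k)$ also has such an expansion, beginning with $(5/k)^j$. Hence there are unique $c_j$ such that, for each $J$,
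\begin{equation}\label{match}
\E\eta^k=\sum_{j<J}c_jm_j(k)+O(m_J(k)),
\end{equation}
and $c_0=2\pi\beta=5\sqrt{15}/\pi$, $c_1=-c_0/50$.

Multiply \eqref{match} by $t^k/k!$ and sum over $k$. Then $m_j(k)$ becomes the integral $\int_1^\infty x^{1-2j}e^{tx-5x^2/2}dx$, and Laplace's method shows that $e^{-t^2/10}M_\eta(t)$ has an expansion in $t,t^{-1},t^{-3},\dots$. By Lemma~\ref{Ltaub}, $e^{5x^2/2}f_\eta(x)$ has an expansion in $x,x^{-1},x^{-3},\dots$. Computing the moments from it and comparing with \eqref{match}, we see that its coefficients are the $c_j$. This proves \eqref{feta}.

By \eqref{mix},
\[
f_S(x)=\int_0^\infty(2\pi u)^{-d/2}e^{-|x|^2/(2u)}f_\eta(u)\,du .
\]
By Theorem~\ref{Tleft}, $u^{-d/2}f_\eta(u)$ is bounded near $0$. Insert \eqref{feta} and put $u=v\theta$. The exponent becomes $-5v^2(\theta^2/2+1/\theta)$, with a unique nondegenerate maximum at $\theta=1$, and Laplace's method gives the expansion of $f_S$. The tails follow by integration.
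\end{proof}

\begin{thm}\label{Twiener}
As $x\to\infty$ and $k\to\infty$,
\begin{gather*}
f_\zeta(x)\sim\frac{30^{7/2}}\pi\,x^3e^{-15x^2},\qquad
\P(\zeta>x)\sim\frac{30^{5/2}}\pi\,x^2e^{-15x^2},\\
\E\zeta^k\sim\frac{30^{3/2}}{\sqrt\pi}\,k^{3/2}\Bigl(\frac k{30e}\Bigr)^{k/2}.
\end{gather*}
\end{thm}

\begin{proof}
By Theorem~\ref{Tmgf}, Lemma~\ref{Ltaub} applies with $v=1/30$, $A(t)=\sqrt{2/\pi}\,t^3$ and $q=3$. This gives the density, and the other two formulas follow by integration.
\end{proof}

\begin{rem}
In the notation of \cite{FJ}, the constant asked for there is thus $\gamma=1/\sqrt{30}$, the lower end of the interval found in that paper.
\end{rem}

\section{The moments of $S-L$}

Let $D=S-L\ge0$. Its exponential moments are finite, since those of $L$ are \cite{Delmas}; so its moments determine its law. Under the measure $\bN$ of (e), write
\[
\ell=-\sigma^{1/4}L,\qquad I=\sigma^{5/4}S,\qquad J=I+\ell\sigma=\sigma^{5/4}D .
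\]
For $\lambda,x>0$, define
\[
u(x)=\bN\bigl[1-\mathbf 1_{\{\ell\le x\}}e^{-(\lambda+x)\sigma-I}\bigr].
\]
Laplace inversion in $\lambda$ recovers $\E[e^{-\theta S};L\ge-y]$ from $u$, for all $\theta,y>0$. Thus $u$ determines the joint law of $(S,L)$.

\begin{thm}\label{Tjoint}
The function $u$ is the unique positive solution of the Painlev\'e~I equation
\begin{equation}\label{PIu}
u''=u^2-2(\lambda+x),\qquad x>0,
\end{equation}
with $u(0+)=\infty$ and $u=O(\sqrt x)$ at infinity. At the origin,
\begin{equation}\label{laurent}
u=6x^{-2}+\tfrac\lambda5x^2+\tfrac13x^3+\gamma(\lambda)x^4+O(x^6),
\end{equation}
where
\begin{equation}\label{gamma}
-42\gamma'(\lambda)=\bN\bigl[1-e^{-\lambda\sigma-J}\bigr].
\end{equation}
\end{thm}

\begin{proof}
On $\{\ell\le x\}$ we have $x\sigma+I\ge0$. Therefore
\begin{equation}\label{ubound}
\max\bigl(6x^{-2},\sqrt{2\lambda}\bigr)\le u(x)\le6x^{-2}+\sqrt{2(\lambda+x)}+\bN[1-e^{-|I|}],
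\end{equation}
and the last term is finite. In (e), let $h$ increase to $\lambda+x$ on $[0,\infty)$ and to $\infty$ on $(-\infty,0)$. The solutions increase to $u$, which therefore solves \eqref{PIu}.

Solutions of \eqref{PIu} are meromorphic, so one that blows up at $0$ has a pole there. Substitution gives \eqref{laurent}, with a free coefficient $\gamma$. If $u_1$ and $u_2$ both satisfy the stated conditions, then $|u_1-u_2|$ is convex, tends to $0$ at the origin and is $O(\sqrt x)$. Hence $u_1=u_2$.

For fixed $x$, $u(x)$ is analytic in $\lambda$, and by \eqref{PIu} so is $u'(x)$. Continuing the solution along a small circle around the pole, we see that \eqref{laurent} may be differentiated in $\lambda$. Let
\[
v=\partial_\lambda u=\bN\bigl[\sigma\mathbf 1_{\{\ell\le x\}}e^{-\lambda\sigma-J-(x-\ell)\sigma}\bigr]\le(2\lambda)^{-1/2}.
\]
By Fubini's theorem, $u(x)-\int_0^xv=\bN[1-\mathbf 1_{\{\ell\le x\}}e^{-\lambda\sigma-J}]$. So $\rho=v-u'$ is the density of the measure $\bN[e^{-\lambda\sigma-J};\ell\in dx]$. In particular $0\le\rho\le12x^{-3}$.

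From \eqref{PIu} we get $v''=2uv-2$ and $\rho''=2u\rho$, whence $(\rho'v-\rho v')'=2\rho$. These equations and the bounds on $u,v,\rho$ give $\rho'=O(x^{-5/2})$ and $v'=O(x^{1/2})$ at infinity, so $\rho'v-\rho v'\to0$ there. At the origin, \eqref{laurent} gives $\rho'v-\rho v'=-12x^{-2}-84\gamma'+o(1)$. Consequently
\[
\bN\bigl[1-e^{-\lambda\sigma-J}\bigr]=\lim_{\eps\to0}\Bigl(6\eps^{-2}-\int_\eps^\infty\rho\Bigr)=-42\gamma' .\qedhere
\]
\end{proof}

Define functions $P_n$, analytic for $|q|<1/4$, and numbers $b_n$ by $P_0(q)=\frac q2\sqrt{1+4q}$ and
\begin{equation}\label{brec}
2P_0P_n=b_{n-1}-P_{n-1}'-\sum_{i=1}^{n-1}P_iP_{n-i},\qquad n\ge1,
\end{equation}
where $b_{n-1}$ is chosen so that the right side vanishes at $q=0$. This is the usual Riccati form of perturbation theory: $\sum b_n\eps^{2n}$ is the Rayleigh--Schr\"odinger series for the ground state energy of the cubic oscillator $-d^2/dx^2+x^2/4+i\eps x^3$. The sequence begins
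\[
\tfrac12,\quad 11,\quad -930,\quad 158836,\quad -38501610,
\]
see Bender and Dunne \cite{BD}.

\begin{thm}\label{Tmom}
For $k\ge1$,
\[
\E(S-L)^k=\frac{1152\sqrt\pi\;k!}{(3\cdot2^{19/4})^k\,\Gamma\bigl((5k-6)/4\bigr)}\,(-1)^kb_{k-1}.
\]
\end{thm}

The proof uses the classical Lax pair of Painlev\'e~I \cite{JM}. That this pair turns into a cubic oscillator at a pole is known; see Masoero \cite{Masoero}. Our task is to show that the solution $u$ selects the ground state series. Put $w=\sqrt{2\lambda}$.

\begin{lem}\label{Losc}
The equation
\begin{equation}\label{osc}
144\chi''(z)=\bigl(\tfrac23z^3-4\lambda z-168\gamma\bigr)\chi(z)
\end{equation}
has a solution without zeros in the half-plane $\Re z>-2w$.
\end{lem}

\begin{proof}
For such $z$, let $V(x)=(2u(x)+z)/6$, and consider $\psi_{xx}=V\psi$ on $(0,\infty)$. By \eqref{ubound}, $\Re V\ge(\Re z+2w)/6>0$. Thus $|\psi|^2$ is convex for every solution, and a solution that tends to $0$ at both ends of an interval vanishes identically.

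Let $\psi(x,z)$ be the solution given for $x\ge1$ by $\E_x\exp(-\frac12\int_0^TV(B_t)\,dt)$, where $T$ is the time at which the Brownian motion $B$ hits $1$. It is analytic in $z$ and decays exponentially as $x\to\infty$, locally uniformly in $z$. Hence so do $\psi_z$ and $\psi_x$. Set
\[
\theta=12\psi_z-2(u-z)\psi_x+u'\psi .
\]
Differentiation gives $\theta_{xx}-V\theta=(2-2uu'+u''')\psi=0$. As $u'=v-\rho$ is bounded at infinity, $\theta$ decays too. So $\theta=c(z)\psi$, where $c(z)=\theta(1,z)$ is analytic. After multiplying $\psi$ by $\exp(-\frac1{12}\int c\,dz)$, we have $\theta=0$.

At $x=0$ the Frobenius exponents are $-1$ and $2$. By \eqref{laurent} no logarithm occurs, and $\psi=\sum_{n\ge-1}c_n(z)x^n$. With $\chi=c_{-1}$ we find $c_0=0$ and
\[
c_1=-\frac z{12}\chi,\qquad c_3=\Bigl(\frac\lambda{60}-\frac{z^2}{288}\Bigr)\chi,\qquad
18c_5=\frac z6c_3+\frac\lambda{15}c_1+\frac\gamma3\chi .
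\]
The coefficients of $x^{-1}$ and $x^2$ in $\theta=0$ give
\[
\chi'=3c_2,\qquad
12c_2'=72c_5-6zc_3-6\gamma\chi=\Bigl(\frac{z^3}{54}-\frac{\lambda z}9-\frac{14\gamma}3\Bigr)\chi ,
\]
and \eqref{osc} follows. If $\chi(z)=0$, then $\psi(\cdot,z)$ tends to $0$ at both $0$ and $\infty$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tmom}]
Let $\lambda\to\infty$. Put $h=(1152w^5)^{-1/2}=(3\cdot2^{19/4})^{-1}\lambda^{-5/4}$, and define $\cE$ by
\begin{equation}\label{defE}
-42\gamma=\tfrac13w^3+288w^3h\,\cE .
\end{equation}
Expand $e^{-J}$ in \eqref{gamma} and integrate in $\lambda$. This gives the asymptotic expansion
\begin{equation}\label{expD}
288w^3h\,\cE\sim\text{const}+\sum_{k\ge1}\frac{(-1)^k\E D^k}{k!\sqrt{2\pi}}\,\Gamma\Bigl(\frac{5k-6}4\Bigr)\lambda^{(6-5k)/4}.
\end{equation}
In particular $\cE$ has a finite positive limit, because $\E D>0$ and $\Gamma(-1/4)<0$.

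In Lemma~\ref{Losc}, put $z=w(1+12q)$ and $P=h\,\partial_q\chi/\chi$. Then $P$ is analytic for $|q|<1/4$, and \eqref{osc} and \eqref{defE} yield
\begin{equation}\label{ricc}
hP'+P^2=P_0^2+h\cE .
\end{equation}

We first show that $P$ is locally bounded as $h\to0$. Fix $r<1/4$. Let $A$ be the maximum of $(r-|q|)|P(q)|$ over $|q|\le r$, attained at $q_0$, and put $\delta=r-|q_0|$. Cauchy's estimate on the disc of radius $\delta/2$ about $q_0$ gives $|P'(q_0)|\le4A/\delta^2$. So \eqref{ricc} gives $A^2\le C+4hA$, and $A$ is bounded.

Hence every sequence $h\to0$ has a subsequence along which $P\to P_0$ or $P\to-P_0$, locally uniformly. Suppose that $P\to P_0$. Put
\[
\tilde P=\sum_{n\le N}h^nP_n,\qquad \tilde\cE=\sum_{n<N}b_nh^n,\qquad \Delta=P-\tilde P,
\]
and assume that $\Delta=O(h^N)$ locally uniformly, as is true for $N=0$. By \eqref{brec}, \eqref{ricc} and Cauchy's estimate for $\Delta'$,
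\[
(P+\tilde P)\Delta=h(\cE-\tilde\cE)+O(h^{N+1}).
\]
The factor $P+\tilde P$ tends to $2P_0$, whose only zero is $q=0$. By Hurwitz's theorem it has a zero near $0$, and evaluating there gives $\cE-\tilde\cE=O(h^N)$. Dividing by $P+\tilde P$ on circles $|q|=r$ and using the maximum principle, we then get $\Delta=O(h^{N+1})$. This carries the assumption from $N$ to $N+1$, so $\cE\sim\sum b_nh^n$.

If $P\to-P_0$, the same argument applied to $(-P,-h,-\cE)$ gives $\cE\to-1/2$, which we have excluded. Thus $\cE\sim\sum b_nh^n$ as $h\to0$. Comparing the coefficients of $\lambda^{(6-5k)/4}$ in \eqref{expD} completes the proof.
\end{proof}

In particular,
\[
\E(S-L)=\frac{3\sqrt\pi}{2^{3/4}\Gamma(3/4)},\qquad \E(S-L)^2=\frac{11}4\sqrt{2\pi}.
\]

\begin{rem}
The second moment can be checked independently. The root of the CRT is a mass-distributed point of the unrooted labelled tree, so $\E[S\mid D]=0$ and $\E D^2=\E L^2-\E S^2$. By (e), $\E L^2=3\sqrt{2\pi}$, while $\E S^2=\E\eta=\frac14\sqrt{2\pi}$.
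\end{rem}

\section{Concluding remarks}

For the Wiener index we have obtained only the leading term of the right tail. We have not determined the next term, nor the left tail, and we know no analogue of Theorem~\ref{Tlaw} for $\zeta$.

For $S-L$, Theorem~\ref{Tmom} translates any statement on the growth of $b_n$, such as the formula given in \cite{BD}, into one on the moments. To pass from there to exact tail asymptotics by our method, one would need a substitute for Proposition~\ref{Pdiag}, which we have not proved.

\begin{thebibliography}{99}

\bibitem{AldousISE} D. Aldous. Tree-based models for random distribution of mass. \emph{J. Statist. Phys.} \textbf{73} (1993), 625--641.

\bibitem{AldousRec} D. Aldous. Recursive self-similarity for random trees, random triangulations and Brownian excursion. \emph{Ann. Probab.} \textbf{22} (1994), 527--545.

\bibitem{BD} C. M. Bender and G. V. Dunne. Large-order perturbation theory for a non-Hermitian $\mathcal{PT}$-symmetric Hamiltonian. \emph{J. Math. Phys.} \textbf{40} (1999), 4616--4621.

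\bibitem{BOGRW} E. A. Bender, A. B. Olde Daalhuis, Z. Gao, L. B. Richmond and N. Wormald. Asymptotics of some convolutional recurrences. \emph{Electron. J. Combin.} \textbf{17} (2010), R1.

\bibitem{CS} P. Chassaing and G. Schaeffer. Random planar lattices and integrated superBrownian excursion. \emph{Probab. Theory Related Fields} \textbf{128} (2004), 161--212.

\bibitem{CHT} O. Costin, M. Huang and S. Tanveer. Proof of the Dubrovin conjecture and analysis of the tritronqu\'ee solutions of $P_I$. \emph{Duke Math. J.} \textbf{163} (2014), 665--704.

\bibitem{Delmas} J.-F. Delmas. Computation of moments for the length of the one dimensional ISE support. \emph{Electron. J. Probab.} \textbf{8} (2003), no. 17.

\bibitem{Dynkin} E. B. Dynkin. Branching particle systems and superprocesses. \emph{Ann. Probab.} \textbf{19} (1991), 1157--1194.

\bibitem{FJ} J. A. Fill and S. Janson. Precise logarithmic asymptotics for the right tails of some limit random variables for random trees. \emph{Ann. Comb.} \textbf{12} (2009), 403--416.

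\bibitem{GIKM} S. Garoufalidis, A. Its, A. Kapaev and M. Mari\~no. Asymptotics of the instantons of Painlev\'e I. \emph{Int. Math. Res. Not.} (2012), 561--606.

\bibitem{JWiener} S. Janson. The Wiener index of simply generated random trees. \emph{Random Struct. Alg.} \textbf{22} (2003), 337--358.

\bibitem{JArea} S. Janson. Brownian excursion area, Wright's constants in graph enumeration, and other Brownian areas. \emph{Probab. Surveys} \textbf{4} (2007), 80--145.

\bibitem{JC} S. Janson and P. Chassaing. The center of mass of the ISE and the Wiener index of trees. \emph{Electron. Comm. Probab.} \textbf{9} (2004), 178--187; arXiv:math/0309284.

\bibitem{JL} S. Janson and G. Louchard. Tail estimates for the Brownian excursion area and other Brownian areas. \emph{Electron. J. Probab.} \textbf{12} (2007), 1600--1632.

\bibitem{JM} M. Jimbo and T. Miwa. Monodromy preserving deformation of linear ordinary differential equations with rational coefficients II. \emph{Physica D} \textbf{2} (1981), 407--448.

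\bibitem{JK} N. Joshi and A. V. Kitaev. On Boutroux's tritronqu\'ee solutions of the first Painlev\'e equation. \emph{Stud. Appl. Math.} \textbf{107} (2001), 253--291.

\bibitem{Kapaev} A. A. Kapaev. Quasi-linear Stokes phenomenon for the Painlev\'e first equation. \emph{J. Phys. A} \textbf{37} (2004), 11149--11167.

\bibitem{OEIS} V. Kotesovec. Comment (2015) on sequence A094199, \emph{The On-Line Encyclopedia of Integer Sequences}.

\bibitem{LeGall} J.-F. Le Gall. \emph{Spatial branching processes, random snakes and partial differential equations.} Birkh\"auser, Basel, 1999.

\bibitem{Masoero} D. Masoero. Poles of int\'egrale tritronqu\'ee and anharmonic oscillators. A WKB approach. \emph{J. Phys. A} \textbf{43} (2010), 095201.

\bibitem{Shimomura} S. Shimomura. Growth of the first, the second and the fourth Painlev\'e transcendents. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{134} (2003), 259--269.

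\bibitem{Wright} E. M. Wright. The generalized Bessel function of order greater than one. \emph{Quart. J. Math.} \textbf{11} (1940), 36--48.

\end{thebibliography}

\end{document}
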